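\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Short proofs of sharp bounds for rainbow matchings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many matchings of size $t$ can an $r$-uniform hypergraph contain without a rainbow matching of size $t$? Pohoata, Sauermann and Zakharov proved that for fixed $r\ge 3$ the answer has order $t^r$, also when the hypergraph is required to be $r$-partite. We give a short, self-contained proof of their theorem, with better constants on both sides. The upper bound comes from a single exchange of edges, and the lower bound from a construction in which every perfect matching has two edges of the same color.

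Our upper bounds are $\binom{tr}{r}$ in general and $t^r$ in the $r$-partite case. A separate short argument shows that both are also tight up to a constant factor when $t$ is fixed and $r$ grows.
\end{abstract}

\section{Introduction}

A transversal of a Latin square is a perfect matching with no repeated color in a properly edge-colored complete bipartite graph. This point of view has led to many questions about choosing disjoint edges from different matchings. We consider one such question for hypergraphs.

Let $M_1,\dots,M_N$ be matchings (sets of pairwise disjoint edges) in an $r$-uniform hypergraph. They may share edges, and we say that an edge has color $i$ if it lies in $M_i$. A matching is \emph{rainbow} if we can choose one color of each of its edges so that the chosen colors are distinct. Aharoni and Berger \cite{AB} raised the following problem, originally for $r$-partite hypergraphs.

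\begin{problem}
Find the largest $N$ for which some matchings $M_1,\dots,M_N$ of size $t$ in an $r$-uniform hypergraph have no rainbow matching of size $t$.
\end{problem}

Write $F(r,t)$ for this number, and $f(r,t)$ for the corresponding number when the hypergraph must be $r$-partite. Thus $f(r,t)\le F(r,t)$.

For bipartite graphs, Aharoni and Berger \cite{AB} extended work of Drisko \cite{Drisko} to obtain $f(2,t)=2t-2$. For larger $r$, upper bounds were given by Alon \cite{Alon11}, by Glebov, Sudakov and Szab\'o \cite{GSS}, and by Munh\'a Correia, Sudakov and Tomon \cite{CST}, who proved $F(r,t)\le (t-1)\binom{tr}{r}$. It had been conjectured in \cite{GSS} that $f(r,t)$ is linear in $t$ for each $r$. Pohoata, Sauermann and Zakharov \cite{PSZ} refuted this by finding the true order of growth.

\begin{theorem}[\cite{PSZ}]\label{thm-main}
For each $r\ge 3$ there are constants $c_r,C_r>0$ such that, for every $t\ge 2$,
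\[c_rt^r\le f(r,t)\le F(r,t)\le C_rt^r.\]
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thm-main}. It yields $c_r=(2r)^{-r}$ and $C_r=r^r/r!\le e^r$, in place of the values $(3r)^{-r}$ and $(r+1)^r$ from \cite{PSZ}.

The only earlier proof that we know is the original one. Its upper bound decomposes the edges into spread families and a remainder. It then selects one matching by a weighting argument, colors part of it by Hall's theorem, and replaces its other edges one by one. We need none of these steps. We choose one edge from each matching in turn, and an exchange argument shows that the chosen edges are the first members of a skew system of set pairs. The size of such a system is bounded by the classical theorem of Frankl \cite{Frankl} and Kalai \cite{Kalai}, which extends that of Bollob\'as \cite{Bollobas}, and by its partite version due to Alon \cite{Alon85}. We prove the cases that we need, which takes a few lines.

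For $t=2$ the link with set pairs is well known (see \cite{AB,Lew,PSZ}), and set pairs were applied to a related rainbow problem in \cite{BFKY}. Our exchange is modeled on the use of representative families for set packing \cite[Chapter 12]{Book}. Extremal choices of a similar kind appear in \cite{CST} and \cite[Section 4.3]{PSZ}.

The lower bound in \cite[Section 3]{PSZ} uses four kinds of edges, and is verified by a chain of deductions about which of them a perfect matching can contain. Ours uses two kinds and is verified by one count. We keep from that construction the idea of making a perfect matching select one element from each of $r$ sets. We combine it with the idea of two edges that force each other, which gives bounds of order at most $t^{r-1}$ in \cite[Section 4.4]{PSZ}. Selection gadgets are also a standard tool in hardness reductions for hypergraph matching; see for instance \cite{DM}.

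The paper \cite{PSZ} also treats fixed $t$ and large $r$. There it determines $f(r,t)$ and $F(r,t)$ up to factors $e^{O(\sqrt r)}$, using Behrend-type sets and the methods of \cite{KSS,LS}. Independent random sampling turns out to be enough, and it gives more.

\begin{theorem}\label{thm-fixed-t}
For all $r,t\ge 2$,
\[(5t)^{-t}\,t^r\le f(r,t)\le t^r\qquad\text{and}\qquad (5t)^{-t}\binom{tr}{r}\le F(r,t)\le\binom{tr}{r}.\]
\end{theorem}

So for fixed $t$ both functions are determined up to constant factors. For example, $f(r,3)$, whose growth Alon \cite{Alon11} asked about, has order $3^r$.

\medskip
\textit{Organization.} Sections \ref{sect-upper} and \ref{sect-lower} contain the entire proof of Theorem \ref{thm-main}. Section \ref{sect-fixed-t}, which is not needed for that theorem, proves the lower bounds in Theorem \ref{thm-fixed-t}.

\section{Upper bound for fixed uniformity}\label{sect-upper}

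Since $\binom{tr}{r}\le (r^r/r!)\,t^r$, the upper bounds in Theorems \ref{thm-main} and \ref{thm-fixed-t} are consequences of the following statement.

\begin{theorem}\label{thm-upper}
Let $r,t\ge 2$, and let $M_1,\dots,M_N$ be matchings of size $t$ in an $r$-uniform hypergraph that have no rainbow matching of size $t$. Then $N\le\binom{tr}{r}$. If the hypergraph is $r$-partite, then $N\le t^r$.
\end{theorem}

The main step is the next lemma.

\begin{lemma}\label{lemma-exchange}
In the setting of Theorem \ref{thm-upper}, there are edges $e_j\in M_j$ and vertex sets $B_j$ for $j=1,\dots,N$, where each $B_j$ is a union of $t-1$ disjoint edges, such that
\begin{equation}\label{eq-skew}
e_j\cap B_j=\emptyset\ \text{ for all } j\qquad\text{and}\qquad e_i\cap B_j\ne\emptyset\ \text{ for all } i<j.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $R=\{e_1,\dots,e_{j-1}\}$ has been chosen. Among the matchings of size $t$ contained in $R\cup M_j$ (one of which is $M_j$), let $M$ have as many edges in $R$ as possible. Every matching contained in $R$ is rainbow, so $M$ has an edge outside $R$. Call this edge $e_j$, noting that it lies in $M_j$, and let $B_j$ be the union of the other $t-1$ edges of $M$. Then $e_j\cap B_j=\emptyset$. If some $e_i\in R$ were disjoint from $B_j$, then replacing $e_j$ by $e_i$ in $M$ would give a matching of size $t$ with more edges in $R$, contrary to the choice of $M$.
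\end{proof}

It remains to bound the length of a sequence satisfying (\ref{eq-skew}). We use the standard polynomial argument for set pairs (compare Blokhuis \cite{Blokhuis}).

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Identify the vertices with distinct real numbers. For the sets in Lemma \ref{lemma-exchange}, put
\[P_j(z_1,\dots,z_r)=\prod_{k=1}^r\ \prod_{v\in B_j}(z_k-v).\]
Evaluated at the $r$ vertices of an edge, $P_j$ vanishes exactly when that edge meets $B_j$. By (\ref{eq-skew}), the matrix $(P_j(e_i))_{i,j}$ is triangular with nonzero diagonal, so $P_1,\dots,P_N$ are linearly independent. They are symmetric polynomials of degree at most $r(t-1)$ in each variable. The space of such polynomials has one basis element for each multiset of $r$ exponents from $\{0,\dots,r(t-1)\}$. Hence $N\le\binom{r(t-1)+r}{r}=\binom{tr}{r}$.

If the hypergraph has parts $V_1,\dots,V_r$, replace $B_j$ by $B_j\cap V_k$ in the inner product, and list the vertices of each edge in the order of the parts. The matrix is again triangular with nonzero diagonal. The polynomials now have degree $t-1$ in each variable, so $N\le t^r$.
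\end{proof}

We remark that for Theorem \ref{thm-main} alone, a simple induction can replace the polynomials. If sets $e_j$ of size $a$ and sets $B_j$ of size at most $b$ satisfy (\ref{eq-skew}), then $N\le (b+1)^a$. This is clear for $a=0$, so let $a\ge1$ and fix a vertex $v$. The pairs with $v\in e_j$ have $v\notin B_j$, so they still satisfy (\ref{eq-skew}) after $v$ is deleted from each of these $e_j$. By induction, $v$ lies in at most $(b+1)^{a-1}$ of the sets $e_j$. As $e_1,\dots,e_{N-1}$ all meet $B_N$, we get $N\le 1+b(b+1)^{a-1}\le(b+1)^a$. Taking $a=r$ and $b=r(t-1)$ gives $F(r,t)\le (tr)^r$.

\section{Lower bound for fixed uniformity}\label{sect-lower}

We now turn to the construction.

\begin{theorem}\label{thm-lower}
Let $r\ge 3$ and $t\ge 2$, and let $n_1,\dots,n_r$ be positive integers with sum $t+r-2$. Then $f(r,t)\ge n_1\cdots n_r$.
\end{theorem}

If the $n_j$ are as equal as possible, each is at least $\lfloor (t+r-2)/r\rfloor\ge (t-1)/r\ge t/(2r)$. This gives the lower bound in Theorem \ref{thm-main} with $c_r=(2r)^{-r}$.

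\begin{proof}[Proof of Theorem \ref{thm-lower}]
Call the parts $V_1,\dots,V_r$, and let $V_{r+1}=V_1$. The vertex set is the disjoint union, over $j=1,\dots,r$, of
\begin{itemize}
\item $n_j$ \emph{pairs of type $j$}, each of the form $\{v,v'\}$ with $v\in V_j$ and $v'\in V_{j+1}$, and
\item $n_j-1$ \emph{blocks of type $j$}, each with one vertex in each of the other $r-2$ parts.
\end{itemize}
For each of the $n_1\cdots n_r$ choices $x$ of one pair $\{x_j,x_j'\}$ of every type $j$, define a matching $M_x$ as follows. Take the two edges
\[e_x=\{x_1,\dots,x_r\}\qquad\text{and}\qquad e_x'=\{x_1',\dots,x_r'\}.\]
Then, for each $j$, match the other $n_j-1$ pairs of type $j$ to the blocks of type $j$ in any way, and take the union of each pair with its block as an edge. All these edges have one vertex in every part, and $M_x$ is a perfect matching of size $2+\sum_j(n_j-1)=t$. Note that $e_x$ and $e_x'$ lie in no $M_y$ with $y\ne x$.

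Let $M$ be any matching of size $t$ in the union of the $M_x$. It must be perfect. Blocks are nonempty because $r\ge 3$, so each block lies in an edge of $M$ together with a pair of its own type. These $t-2$ edges cover all pairs except exactly one pair $\{x_j,x_j'\}$ of each type $j$. The only edges contained in the $2r$ remaining vertices are $e_x$ and $e_x'$, so $M$ contains both. Their only color is $x$, and hence $M$ is not rainbow.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\section{Fixed matching sizes}\label{sect-fixed-t}

To prove the lower bounds in Theorem \ref{thm-fixed-t}, we again make two edges of each matching force each other. As in \cite[Section 4.2]{PSZ}, which follows \cite{KSS,LS}, we count isolated matchings in a random hypergraph. The difference is that we isolate only two of the $t$ edges, so that no additive combinatorics is needed. The constructions in \cite{PSZ} have the further property that any $t$ disjoint edges come from a single matching, and we do not claim this for ours.

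\begin{proof}[Proof of the lower bounds in Theorem \ref{thm-fixed-t}]
We treat both bounds at once, using a hypergraph $\mathcal K$ on $\{1,\dots,tr\}$ and numbers $1=d_1\le d_2\le\dots\le d_t$.
\begin{itemize}
\item For $f(r,t)$, let $\mathcal K$ be the complete $r$-partite $r$-uniform hypergraph with parts of size $t$, one of which is $\{1,\dots,t\}$. Put $d_k=k^{r-1}$.
\item For $F(r,t)$, let $\mathcal K$ consist of all $r$-sets with exactly one vertex in $\{1,\dots,t\}$. Put $d_k=\binom{k(r-1)}{r-1}$.
\end{itemize}
Inside a union of $k$ disjoint edges of $\mathcal K$, the smallest vertex lies in exactly $d_k$ edges. By induction, such a union can be partitioned into edges of $\mathcal K$ in exactly $m_k=d_1\cdots d_k$ ways. For a perfect matching $M$ of $\mathcal K$ and $1\le i\le t$, write $M(i)$ for its edge containing $i$.

Given $\mathcal G\subseteq\mathcal K$, call a perfect matching $M\subseteq \mathcal G$ \emph{isolated} if no other perfect matching of $\mathcal G$ contains $M(1)$ or $M(2)$. The isolated matchings have no rainbow matching of size $t$. Indeed, such a matching $M'$ would be a perfect matching of $\mathcal G$ whose edge $M'(1)$ lies in some isolated $M$. Then $M'=M$, and its edges $M(1)$ and $M(2)$ have no color other than $M$, a contradiction.

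Let $\delta=1/(5t)$. We claim that some $\mathcal G$ has at least $\frac12\delta^{t-2}d_t$ isolated matchings. For $t=2$, take $\mathcal G=\mathcal K$, in which all $d_2$ perfect matchings are isolated. For $t\ge3$, put $p=\delta\, m_{t-1}^{-1/(t-2)}$. Since $m_{k+1}^{1/k}$ is the geometric mean of $d_2,\dots,d_{k+1}$, it is nondecreasing in $k$. Therefore
\begin{equation}\label{eq-mean}
m_{k+1}\,p^k\le\delta^k\qquad\text{for }1\le k\le t-2.
\end{equation}
Let $\mathcal G$ contain every edge of $\mathcal K$ through vertex $1$ or vertex $2$, and each other edge of $\mathcal K$ independently with probability $p$.

Fix a perfect matching $M$ of $\mathcal K$ and condition on the event $M\subseteq\mathcal G$, which has probability $p^{t-2}$. Consider a perfect matching $M'\ne M$ of $\mathcal K$ with $M'(1)=M(1)$. The set $S=\{i\in\{3,\dots,t\}: M'(i)\ne M(i)\}$ is nonempty, because any $t-1$ edges of a perfect matching determine the last one. For a given $S$ of size $k$, the edges $M'(i)$ with $i\in S\cup\{2\}$ partition the union of the corresponding $k+1$ edges of $M$. So there are at most $m_{k+1}$ choices for $M'$, and each lies in $\mathcal G$ with conditional probability $p^k$. By (\ref{eq-mean}), the conditional probability that another perfect matching of $\mathcal G$ contains $M(1)$ is at most
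\[\sum_{k=1}^{t-2}\binom{t-2}{k}m_{k+1}\,p^k\le(1+\delta)^{t-2}-1\le e^{1/5}-1<\frac14.\]
The same holds for $M(2)$, so $M$ is isolated with conditional probability at least $1/2$. The expected number of isolated matchings is thus at least $\frac12m_t\,p^{t-2}=\frac12\delta^{t-2}d_t$, which proves the claim.

Finally, $t^r=t\,d_t$ in the $r$-partite case. In the general case,
\[\binom{tr}{r}=t\binom{tr-1}{r-1}=t\,d_t\prod_{i=0}^{r-2}\left(1+\frac{t-1}{tr-t-i}\right)\le t\,d_t\left(1+\frac1{r-1}\right)^{r-1}\le e\,t\,d_t.\]
Since $\frac12\delta^{t-2}\ge e\,t\,\delta^t$, both bounds follow.
\end{proof}

\section{Concluding remarks}

It was observed in \cite[Section 4.3]{PSZ} that the factor $t-1$ in the bound of \cite{CST} cannot be removed from the natural multilinear version of the problem. The example showing this uses tuples in which one vector is repeated $t$ times. A matching cannot repeat an edge, and Lemma \ref{lemma-exchange} relies on this: an edge $e_i$ disjoint from $B_j$ is not already in $M$, so the exchange makes progress. This is why Theorem \ref{thm-upper} can do better.

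The bounds $f(r,t)\le t^r$ and $F(r,t)\le\binom{tr}{r}$ are tight up to a constant factor whenever $t\ge2$ or $r\ge3$ is held fixed, and both of our constructions use only perfect matchings. The best constants remain unknown. For fixed $r\ge3$ and $t\to\infty$, our results place $f(r,t)/t^r$ between $r^{-r}-o(1)$ and $1$, and it would be interesting to know whether this ratio has a limit.

\end{document}
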